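# Self-organized criticality of frozen percolation on bounded-degree expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In frozen percolation, the edges of a graph open at independent times and large clusters are withdrawn from the dynamics. Self-organized criticality has been established for this process on trees and in mean-field models, where independence or exchangeability is available from the start. We prove it on deterministic finite graphs of fixed degree.

Let $d\ge3$, and take any sequence of $d$-regular expanders with few short cycles. Each of the $N$ vertices freezes its cluster at a rate $\lambda(N)$, where $1/N\ll\lambda(N)\ll1$. We show that the whole process converges locally to Aldous' frozen percolation on the $d$-regular tree. In particular, a typical cluster in solution is asymptotically a critical Galton–Watson tree at every time after gelation.

The main step is to prove that disjoint subtrees are independent in the limit. We do this by a non-reconstruction argument that runs backwards in time and needs no monotonicity.

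**MSC.** Primary: 60K35; Secondary: 05C80, 82C43.

## 1 Introduction

### 1.1 Gelation and self-organized criticality

In Stockmayer's description of polymerization [18], very large molecules precipitate into a gel and stop reacting. The molecules left in solution are then expected to reach the critical point and remain there, although no parameter has been tuned. This is an instance of *self-organized criticality* (SOC).

Merle and Normand [12] proved such a statement for particles carrying a limited number of arms. Suppose that every particle has $d$ arms. They found that, at all times after gelation, a typical cluster in solution is a critical Galton–Watson tree, with offspring law $\mathrm{Bin}(d,\frac1{d-1})$ at the root and $\mathrm{Bin}(d-1,\frac1{d-1})$ elsewhere. The same law arises in Aldous' frozen percolation on the regular tree [1].

In the first model any arm may bind to any other, and the analysis rests on the resulting exchangeability. In the second, disjoint subtrees are independent by construction. A finite network in which each particle has $d$ fixed neighbors offers neither property. We show that SOC nevertheless occurs on every such network that is a locally tree-like expander, and we identify the limit exactly.

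This does not follow formally from the local convergence of the graphs. The clusters that freeze may extend far beyond the girth, and the dynamics is not monotone. Moreover, the freezing times in Aldous' process are not determined by the clocks [16], so they cannot be approximated by local functions of the clocks.

### 1.2 Model

We use the freezing rule of Ráth [15]. Let $G_N$ be a $d$-regular graph on $N$ vertices. Each edge $e$ has a clock $U_e$, uniform on $[0,1]$. Each vertex $v$ has a lightning time $\Lambda_v$, exponential with rate $\lambda(N)$. All these variables are independent.

Initially all edges are closed and all vertices are **in solution**. At time $U_e$, the edge $e$ opens if both of its ends are in solution. At time $\Lambda_v$, if $v$ is in solution, its open cluster **freezes** for good, and we call $v$ the **source** of that cluster.

Let $\tau_v$ be the time at which $v$ freezes, with $\tau_v=1$ if this has not happened by time $1$. Thus an edge $xy$ opens if and only if $U_{xy}<\tau_x\wedge\tau_y$.

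### 1.3 Aldous' process

Let $\mathbb T$ be the $d$-regular tree and $b=d-1$. Define
$$z_*(t)=1\wedge(bt)^{-1/(b-1)},\qquad \pi_*(t)=z_*(t)^b ,$$
and let $\nu_*$ be the law on $[0,1]$ with $\nu_*([t,1])=\pi_*(t)$.

Each oriented edge $e$ carries a time $Y_e$, at which its head would freeze if $e$ were absent. These times satisfy
$$Y_e=\min\{Y_i: U_i<Y_i\},\qquad \min\emptyset=1,$$
where $i$ ranges over the $b$ edges that continue $e$. Since $z_*(t)=1-\int_{[0,t)}s\,\nu_*(ds)$, this recursion preserves $\nu_*$.

Hence there is a unique law of $(U,Y)$ with the following property: for every finite connected set $B$, the times $Y_f$ on the edges leaving $B$ are i.i.d. with law $\nu_*$, and independent of the clocks on the edges touching $B$. The freezing time $\tau_v$ is the same minimum, taken over all $d$ edges leaving $v$. Equivalently, the process on $B$ follows the rules of Section 1.2, with lightning only at the head of each edge $f$ leaving $B$, at time $Y_f$. Frozen clusters are infinite.

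We denote the law of $(U,\tau)$ by $\mathsf A_d$. This is the construction of [1], written for general $d$.

### 1.4 Related works

#### 1.4.1 Frozen percolation

SOC on the complete graph is due to Ráth [15] and, for freezing at a size threshold, to Merle and Normand [11]. Yeo [19] treated inhomogeneous random graphs with finitely many types. The model of [12] is the closest predecessor of ours among finite systems with bounded degrees.

On the binary tree, van den Berg, Kiss and Nolin [7] recovered Aldous' cluster probabilities by freezing at a large finite size. Ráth, Swart and Terpai [16] characterized $\mathsf A_3$ under the hypothesis that disjoint subtrees are independent of each other and of the clocks between them. That hypothesis is what has to be proved in our setting. Bandyopadhyay [4] showed that the oriented times $(Y_e)$ on the binary tree have a trivial tail.

Some condition on the geometry is necessary. For volume-frozen percolation in the plane, the density of the gel tends to zero [8]. See [17] for a recent account of the literature. To our knowledge, the limit had not been identified on any sequence of deterministic expanders of bounded degree.

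#### 1.4.2 Models on tree-like graphs

Bernoulli percolation on expanders is studied in [3, 6], and we borrow from there the use of expansion to bring large clusters close to each other. Identifying a local limit among the Gibbs measures of the tree is the strategy of [13, 5] for Ising and Potts models. Those works rely on correlation inequalities and on the Bethe free energy.

We also use three classical ideas: the description of extremal Gibbs measures on trees by boundary laws [20], identities of Nishimori type [14], and the second-moment contraction behind the Kesten–Stigum bound [10].

### 1.5 Organization of the paper

Section 2 states the results and outlines the proof. Section 3 establishes the geometric properties of subsequential limits, and is the only place where expansion is used. Section 4 derives recursive equations by conditioning on the tail. Section 5 contains the main estimate. Section 6 solves the equations and proves the theorems. Section 7 gives consequences and discusses the assumptions. Appendix A lists the notation.

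## 2 Outline and main results

### 2.1 Notation and assumptions

The degree $d\ge3$ is fixed, and $N\to\infty$ along a sequence.

**Assumption 2.1.** For every $r$, the proportion of vertices of $G_N$ whose ball of radius $r$ is a tree tends to $1$. There is $h>0$ such that every set $X$ of at most $N/2$ vertices has at least $h|X|$ edges leaving it.

**Assumption 2.2.** $1/N\ll\lambda(N)\ll1$.

For a finite connected set $B\subset\mathbb T$, let $\partial B$ be the set of oriented edges leaving $B$, and $\|B\|$ the number of edges touching $B$. For an oriented edge $f$, we write $\tau_f$ for the time at its head.

The **children** of an oriented edge $e$ are the $b$ edges that continue it. In formulas concerning $e$, the indices $i,j,k$ range over its children. A **subtree above $e$** is a finite connected set $C$ that contains the head of $e$ but not its tail. We then write $\partial^eC$ for $\partial C$ without the reversal of $e$.

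### 2.2 Results

**Theorem 2.3.** *Under Assumptions 2.1 and 2.2, $(U,\tau)$ converges locally in probability to $\mathsf A_d$. That is, let $F$ be a continuous function of the marks on a ball of $\mathbb T$, invariant under the automorphisms of that ball. Then the average of $F$ over the tree-like balls of $G_N$ of the same radius converges in probability to $\mathsf A_d[F]$.*

No relation is required between $\lambda(N)$ and the girth, and the expansion constant may be arbitrarily small. SOC is a direct consequence.

**Corollary 2.4.** *For every $t\in[0,1]$, the proportion of vertices in solution at time $t$ converges in probability to*
$$1\wedge\big((d-1)t\big)^{-d/(d-2)}.$$
*The cluster of a uniform vertex in solution converges in law to the cluster of the root in Bernoulli percolation on $\mathbb T$ with parameter $t\wedge\frac1{d-1}$. It is therefore critical at all times $t\ge\frac1{d-1}$.*

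The proof also gives the following property of the limit.

**Theorem 2.5.** *For every $t<1$, the tail $\sigma$-field of $(U,\tau\wedge t)$ is trivial under $\mathsf A_d$.*

### 2.3 Outline of the proof

We first show that, in any subsequential limit, clusters in solution are finite and frozen clusters have one end. The limit is then a Gibbs measure on $\mathbb T$. Conditioning on its tail makes the two sides of an inactive edge independent. The price is that their laws become random and may depend on the future.

We measure this dependence with two likelihoods. The first, $\pi_e(T)$, corresponds to the head of $e$ being in solution at time $T$ and then left alone. The second, $\mu_e(T)$, corresponds to freezing its cluster by hand at time $T$.

An intervention cannot affect the past, so the differences $\mu-\pi$ in disjoint subtrees are orthogonal. Their linearized recursion is critical in the first moment, and orthogonality makes it a strict contraction in the second moment. Over a short time interval, the nonlinear terms are controlled by the finiteness of the clusters. This gives $\mu=\pi$.

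What remains are Aldous' equations in an invariant random environment. An entropy computation shows that this environment is constant.

## 3 Preliminary results

We root $G_N$ at a uniform vertex, and identify a large ball with a ball of $\mathbb T$ by a uniform isomorphism. Probabilities $P$ in $G_N$ that involve a given edge, path or finite set are averaged over its location.

Let $\mathbb P$ be a subsequential limit of the law of $(U,\tau)$. It is invariant under the automorphisms of $\mathbb T$, and its clocks are i.i.d. We pass to further subsequences without comment.

In this section we fix $t<1$ with $\mathbb P(\tau_v=t)=0$, and "frozen" means frozen before time $t$. A set is **struck** if it contains a vertex with $\Lambda_v\le1$. A bounded set is struck with probability $o(1)$. Hence, under $\mathbb P$, frozen clusters are infinite and $\tau_v\ge1/b$.

### 3.1 Changing the clocks

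**Lemma 3.1.** *Changing the clock of an edge $xy$ changes neither $\tau_x\wedge\tau_y$ nor the freezings that occur before this time.*

*Proof.* A shortest open path from a source to $\{x,y\}$ does not use the edge $xy$. The claim follows by induction over the successive events. ∎

In particular $U_{xy}$ is independent of $\tau_x\wedge\tau_y$, so the state of an edge passes to the limit.

We often use the following consequence of independence. Suppose that moving $n$ given clocks to arbitrary values in given intervals of length at least $c$ maps an event $E$ into an event $E'$. Then $P(E)\le c^{-n}P(E')$.

### 3.2 Bridges

Let $e$ be an oriented open edge of a frozen cluster. If removing $e$ separates its head from the source, let $V(e)$ be the set of vertices so separated. In all other cases, let $V(e)=\emptyset$.

Call $e$ **$(k,M)$-thin** if its frozen cluster contains at least $k$ open edges $g$ with the following property. Once $g$ is removed, $e$ is still connected to the source, and the recomputed set $V(e)$ has between $k$ and $Mk$ vertices, one of which is an end of $g$.

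**Lemma 3.2.**

1. *For every $M$, $\lim_k\limsup_N P(e\text{ is }(k,M)\text{-thin})=0$.*
2. *$\lim_K\limsup_N P(|V(e)|\ge K)=0$.*

*Proof.* 1. Raise the clock of one of the edges $g$ above $t$. By Lemma 3.1, the new configuration has $|V(e)|\in[k,Mk]$, and $g$ touches $V(e)$. Summing over $g$ gives
$$k\,P(e\text{ is thin})\le\frac{dMk}{1-t}\,P\big(|V(e)|\in[k,Mk]\big).$$
We may assume that the law of $|V(e)|$ converges on $\mathbb N\cup\{\infty\}$. The last probability then tends to $0$ as $N\to\infty$ and then $k\to\infty$.

2. We use a count in the spirit of Burton and Keane [9]. The edges with $|V(e)|\ge K$, ordered by inclusion of the sets $V(e)$, form a forest with at most $N/K$ leaves. This forest splits into at most $2N/K$ chains $e_1,e_2,\dots$ without branching.

Over all chains, the sets $V(e_n)\setminus V(e_{n+1})$ are nonempty and disjoint. So the sizes $|V(e_n)\setminus V(e_{n+2k})|$ add up to at most $2kN$, and at most $2N/M$ of them exceed $Mk$. If this size is at most $Mk$, then $e_n$ is thin, as witnessed by $e_{n+k+1},\dots,e_{n+2k}$.

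Thus all but $4kN/K+2N/M$ edges of the forest are thin. Let $N,K,k,M$ tend to infinity, in this order. ∎

### 3.3 Clusters in solution are finite

Call $T\in(0,1)$ **regular** if $\mathbb P(\tau_v=T)=0$ and, $\mathbb P$-a.s., all clusters in solution at time $T$ are finite.

**Proposition 3.3.** *Almost every time is regular.*

*Proof.* It suffices to consider $T\in[1/(2b),t]$. Call a cluster *large* if it is in solution and has at least $K$ vertices.

*Step 1.* There are at most $N/K$ mergers between two large clusters. An edge joining two different clusters in solution opens at rate at least $1$. Let $q_K(T)$ be the probability that a given edge joins two different large clusters at time $T$. Then
$$\int_0^t q_K(T)\,dT\le 1/K .\tag{3.1}$$

*Step 2.* Let $\gamma$ be a path of length at most $L$ from $x$ to $y$. Let $E_\gamma$ be the event that $x$ and $y$ lie in different large clusters at time $T$. Let $Z$ be the set of vertices frozen by time $T$ that cannot be joined to their source by an open path avoiding $\gamma$. It contains the frozen vertices of $\gamma$, and each of its vertices is joined to $\gamma$ within $Z$.

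Suppose that $|Z|>J$ and that $\gamma$ is not struck. Some frozen cluster contains more than $J/(L+1)$ vertices of $Z$. Remove its open edges touching $\gamma$, one at a time. One of these removals separates at least $J/(d(L+1)^2)$ vertices from the source. Raising the clocks of the previously removed edges above $t$ shows that
$$P(|Z|>J)\le c_L\,P\big(|V(e)|\ge J/c_L\big)+o(1).$$

Now suppose that $E_\gamma$ holds, that $|Z|\le J$, and that the $J$-neighborhood of $\gamma$ is not struck. There are boundedly many possible sets $Z$. Raise the clocks of all edges touching $Z$ above $t$. Every frozen vertex outside $Z$ is joined to its source outside $Z$. Hence, up to time $T$, the vertices outside $Z$ freeze as before, while those of $Z$ stay in solution.

All of $\gamma$ is now in solution, and the clusters of $x$ and $y$ are unchanged. Lower the clocks of $\gamma$ below $T$ one at a time, which is harmless by Lemma 3.1. Stop just before $x$ and $y$ become connected. The next edge joins two different large clusters. Therefore
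$$P(E_\gamma)\le c_L\,P\big(|V(e)|\ge J/c_L\big)+c_{J,L}\,q_K(T)+o(1).$$
By (3.1) and Lemma 3.2,
$$\lim_K\limsup_N\int_{1/(2b)}^tP(E_\gamma)\,dT=0.\tag{3.2}$$

*Step 3.* Fix $\delta>0$. The expected frozen mass equals $\lambda\int E\sum_C|C|^2\,dT$, where $C$ ranges over the clusters in solution. It is at most $N$. Since $\lambda N\to\infty$, the expected time during which some cluster in solution exceeds $\delta N/4$ is $o(1)$.

At any other time, suppose that the large clusters cover $\delta N$ vertices. Split them into two groups, each covering at least $\delta N/4$ vertices. By expansion, there is $L=L(\delta,h,d)$ such that any two sets of at least $\delta N/8$ vertices are within distance $L$. So $E_\gamma$ occurs for at least $\delta N/8$ paths.

By (3.2), the expected time during which this happens tends to $0$ as $N\to\infty$ and then $K\to\infty$. Since $\delta$ is arbitrary, the result follows. ∎

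### 3.4 Frozen clusters have one end

**Proposition 3.4.** *$\mathbb P$-a.s., every frozen cluster has exactly one end.*

*Proof.* Take a grid of regular times with mesh at most $\delta$. In each frozen cluster, with freezing time $\tau$, erase the edges $e$ such that $(U_e,\tau)$ contains no grid point. Each edge is erased with probability at most $\delta$, by Lemma 3.1. The remaining pieces lie in clusters in solution at regular times, so they are finite.

Finite trees have average degree less than $2$. Let $E$ be the event that the root lies in a frozen cluster with at least three ends. Mass transport gives $\mathbb E[\deg;E]\le2\,\mathbb P(E)+d\delta$, where $\deg$ is the open degree of the root. On the other hand, a unimodular random infinite tree has expected degree at least $2$, with equality only if it has at most two ends a.s. [2, Theorems 6.1 and 6.2]. Letting $\delta\to0$ gives $\mathbb P(E)=0$.

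A cluster with two ends contains a unique bi-infinite path. For an edge $e$ of this path, consider the part of the cluster between the $2k$-th edges of the path on either side of $e$. By mass transport, its expected size on the event that $e$ is such an edge is at most $ck$. So it has at most $Mk$ vertices, except with probability $c/M$.

Suppose that such a part is seen in $G_N$ and is not struck. The source is joined to it through one of its two extreme edges. Then $e$, oriented away from that edge, is $(k,M)$-thin. Lemma 3.2 shows that $e$ lies on a bi-infinite frozen path with probability at most $c/M$. Let $M\to\infty$. ∎

**Corollary 3.5.** *Let $B$ be finite and connected, and let $f\neq f_0$ belong to $\partial B$. Run the process on $G_N\setminus B$. Consider the event that $\tau_{f_0}<t$ and that, just before $\tau_{f_0}$, the head of $f$ lies in a cluster in solution of size greater than $K$. Its probability tends to $0$ as $N\to\infty$ and then $K\to\infty$.*

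*Proof.* Up to time $t$, deleting $B$ amounts to conditioning the clocks touching $B$ to exceed $t$. Up to probability $o(1)$, we may assume that $B$ is not struck, that $\tau_{f_0}>1/(2b)$, and that the cluster freezing at $\tau_{f_0}$ has more than $K$ vertices.

Lower below $1/(2b)$ the clocks of the path through $B$ that joins the heads of $f_0$ and $f$. By Lemma 3.1, $f$ becomes a frozen open edge with at least $K$ connected vertices on each side. Apply Proposition 3.4. ∎

## 4 Conditioning on the tail

Fix a regular time $t$, and replace $\tau$ by $\tau\wedge t$. A vertex is frozen if $\tau_v<t$. An edge $xy$ is open if $U_{xy}<\tau_x\wedge\tau_y$, and **inert** if $U_{xy}>t$.

A configuration is **admissible** if open edges join vertices with equal times and every frozen cluster is infinite with one end. By Section 3, this holds $\mathbb P$-a.s.

Let $\mathbb P_B$ be $\mathbb P$ conditioned on all edges touching $B$ being inert. Outside $B$, it is the limit of the process on $G_N\setminus B$.

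### 4.1 The Gibbs property

Call a finite connected set $B$ **closed** if each frozen open component of $B$ is left by exactly one open edge.

A **filling** $\eta$ of $B$ assigns times to its vertices and clocks to the edges touching it. Given the configuration $\sigma$ outside $B$, the filling is **closed** if open edges join equal times and $B$ is closed. The times in a closed filling belong to the finite set $\{t\}\cup\{\tau_f:f\in\partial B\}$. Let $d\eta$ be counting measure on the times, multiplied by Lebesgue measure on the clocks.

**Lemma 4.1.** *For measurable $F\ge0$,*
$$\mathbb E[F;\,B\text{ closed}]=\mathbb E_B\int_{\text{closed fillings}}F(\sigma,\eta)\,d\eta .$$

*Proof.* Work in $G_N$, and assume that $B$ is not struck. An open component of $B$ with a single exit cannot transmit a freezing between two vertices outside $B$. Components that stay in solution transmit nothing. So if $B$ is closed, deleting $B$ does not change the evolution outside it.

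Conversely, take the process on $G_N\setminus B$ and a closed filling for it. By induction over the lightning times, together they form the process on $G_N$ with the given clocks. Indeed, each lightning freezes its cluster in $G_N\setminus B$, along with the components of $B$ whose exit leads to that cluster.

This proves the formula in $G_N$, up to $o(1)$, for bounded $F$. To pass to the limit, take $F$ local and continuous, and split both sides according to which edges touching $B$ are open and which of their ends are frozen. Each term converges, by Lemma 3.1 and the regularity of $t$. ∎

Let $\mathbb Q$ be the conditional law of $(U,\tau)$ given its tail $\sigma$-field. Define $\mathbb Q_B$ as above, and set
$$\zeta_B=(1-t)^{-\|B\|}\,\mathbb Q(\text{all edges touching }B\text{ are inert}).$$

**Lemma 4.2.** *Almost surely, $\zeta_B>0$ and*
$$\mathbb Q[F;\,B\text{ closed}]=\zeta_B\,\mathbb Q_B\int_{\text{closed fillings}}F(\sigma,\eta)\,d\eta.\tag{4.1}$$
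*Moreover, under $\mathbb Q$ conditioned on a given edge being inert, the two sides of that edge are independent.*

*Proof.* Tail events do not depend on the filling. Applying Lemma 4.1 to $F\mathbf 1_A$, with $A$ a tail event, gives (4.1).

Let $\hat B$ be the union of $B$ and the finite frozen open components of $\mathbb T\setminus B$. These components are adjacent to $B$. So $\hat B$ is finite, connected, closed, and determined by the configuration outside $B$. If $\zeta_B$ were zero, (4.1) would prevent every $D\supset B$ from being closed. Hence $\zeta_B>0$.

On the event $\{\hat B=D\}$, apply Lemma 4.1 to $D$, and condition further on the part of the filling that lies outside $B$. This shows that, given the outside of $B$, the filling of $B$ has law proportional to $d\eta$ on the fillings that make the configuration admissible.

If an edge of $B$ is inert, both this constraint and $d\eta$ factorize over the two sides of the edge. Let $B$ increase to $\mathbb T$, and use the reverse martingale theorem. ∎

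### 4.2 Messages

For an oriented edge $e$, let $\nu_e$ be the law of $\tau_e$ under $\mathbb Q(\cdot\mid e\text{ inert})$. Set
$$\zeta_e=(1-t)^{-b}\,\mathbb Q(\text{all children of }e\text{ are inert}\mid e\text{ inert}).$$
The law of the random pair $(\nu_e,\zeta_e)$ does not depend on $e$.

For a subtree $C$ above $e$, let $\zeta^e_C$ be the product of $\zeta_g$ over $e$ and the edges of $C$, oriented away from $e$. By Lemma 4.2, $\zeta_{B\cup C}=\zeta_B\zeta^e_C$ whenever $e\in\partial B$. Also, the boundary times are independent under $\mathbb Q_B$, with laws $\nu_f$. Therefore
$$\mathbb E\Big[\zeta_B\int H\prod_{f\in\partial B}d\nu_f\Big]=\mathbb E_B\big[H((\tau_f)_{f\in\partial B})\big].\tag{4.2}$$

For $T\in[0,t]$, define
$$\pi_e(T)=\nu_e([T,t]),\qquad A_e(T)=\int(1-s\wedge T)\,\nu_e(ds)=1-\int_0^T\pi_e(s)\,ds,$$
$$z_e(T)=A_e(T)+T\pi_e(T)=1-\int_{[0,T)}s\,\nu_e(ds),$$
and
$$\mu_e(T)=\sum_{C\text{ above }e}\zeta^e_C\,T^{|C|-1}\prod_{g\in\partial^eC}A_g(T).\tag{4.3}$$
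Finally, set
$$y_e=A_e+T\mu_e,\qquad \Delta_e=\mu_e-\pi_e .$$

The family $\mu(T)$ is the smallest nonnegative solution of
$$\mu_e=\zeta_e\prod_i(A_i+T\mu_i).\tag{4.4}$$
It is the increasing limit of the iterates of this equation started from $0$.

The next lemma expresses that an intervention does not affect the past.

**Lemma 4.3.** *Let $f\ne f_0$ belong to $\partial B$.*

1. *Almost surely, $\nu_f$ and $\nu_{f_0}$ have no common atom in $[0,t)$.*
2. *Let $T$ be either a regular time in $(0,t]$, or the variable $\tau_{f_0}$. Let $H\ge0$ be a function of $(\tau_g\wedge T)_{g\in\partial B\setminus\{f\}}$, which in the second case vanishes when $T=t$. Then*
$$\mathbb E\Big[\zeta_B\int H\,\mu_f(T)\prod_{g\ne f}d\nu_g\Big]=\mathbb E\Big[\zeta_B\int H\,\pi_f(T)\prod_{g\ne f}d\nu_g\Big].$$

*Proof.* Work in $G_N\setminus B$, and let $v$ be the head of $f$.

Take $T=\tau_{f_0}$. Given the past, a cluster of size at most $K$ freezes during $[T,T+\delta]$ only if it is struck or one of its boundary clocks rings. This has probability $O(K\delta)+o(1)$. Larger clusters are negligible by Corollary 3.5. Exchanging the roles of $f$ and $f_0$, we get $\mathbb P_B(\tau_f=\tau_{f_0}<t)=0$. Part 1 follows from (4.2).

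For part 2, take a subtree $C$ above $f$ that is not struck. Compute $T$ and the freezing times in $G_N\setminus(B\cup C)$. Then $C$ is the cluster of $v$ just before $T$ exactly when:

- its edges have clocks below $T$, and
- $U_g\ge\tau_g\wedge T$ for every $g\in\partial^fC$.

Indeed, in both descriptions no edge leaving $C$ opens before $T$, so the two processes agree outside $C$ up to time $T$.

Take $H$ continuous, sum over $|C|\le K$, and let $N\to\infty$ and then $K\to\infty$. Larger clusters are negligible, by regularity or by Corollary 3.5. The event $\{\tau_f\ge T\}$ passes to the limit, by regularity or by the absence of ties. We obtain
$$\mathbb E_B[H;\,\tau_f\ge T]=\sum_C\mathbb E_{B\cup C}\Big[H\,T^{|C|-1}\prod_{g\in\partial^fC}(1-\tau_g\wedge T)\Big].$$
Both sides are integrals of $H$ against measures, so the identity extends to measurable $H$. Now apply (4.2). ∎

**Lemma 4.4.** *Almost surely $\Delta_e(t)=0$, and on $[0,t)$,*
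$$\nu_e(ds)=\zeta_e\sum_i s\,\nu_i(ds)\prod_{j\ne i}y_j(s).\tag{4.5}$$
*Moreover, for all $T\le t$,*
$$\pi_e(T)=\zeta_e\prod_iz_i(T)+\zeta_e\sum_i\int_{[T,t)}s\,\nu_i(ds)\Big(\prod_{j\ne i}y_j(s)-\prod_{j\ne i}z_j(s)\Big).\tag{4.6}$$

*Proof.* Condition on $e$ being inert, and let $v$ be its head.

If $v$ freezes at time $s$, the end of its cluster is reached through a unique child $i$. The part of the cluster on the side of $v$ is a finite closed set. In (4.1), each open edge contributes $s$, and each closed boundary edge $g$ contributes $1-s\wedge\tau_g$. Summing over the possible sets gives (4.5).

If $v$ is in solution, then $\{v\}$ is closed. A child $i$ contributes $1$ if $\tau_i=t$, and $1-\tau_i$ otherwise. Hence $\pi_e(t)=\zeta_e\prod_i z_i(t)$. Decomposing instead according to the finite cluster of $v$ gives $\pi_e(t)=\mu_e(t)$.

Finally, the $\nu_i$ have no common atoms in $[0,t)$, so
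$$\prod_iz_i(T)-\prod_iz_i(t)=\sum_i\int_{[T,t)}s\,\nu_i(ds)\prod_{j\ne i}z_j(s).$$
Together with (4.5), this gives (4.6). ∎

## 5 Non-reconstruction

Fix $t_*<1$ and a regular time $t\le t_*$. All constants in this section depend only on $d$ and $t_*$.

Let $\mathcal H(T)$ be the following statement: for every finite connected $B$, the variables $(\tau_f\wedge T)_{f\in\partial B}$ are independent under $\mathbb P_B$, each distributed as $Y\wedge T$ with $Y\sim\nu_*$. This statement does not depend on the choice of $t\ge T$, and it holds for $T\le1/b$.

Say that the system is **quiet after $T$** if, almost surely:

- $\Delta_e(T)=0$ for every $e$;
- $\Delta_j(s)=0$ for $\nu_i$-a.e. $s\in[T,t)$, whenever $i\ne j$ leave the same vertex.

By Lemma 4.4, the system is quiet after $t$.

**Proposition 5.1.** *There is $\varepsilon>0$ with the following property. Let $T_0<T_1\le t$ be regular, with $T_1-T_0\le\varepsilon$. If $\mathcal H(T_0)$ holds and the system is quiet after $T_1$, then it is quiet after $T_0$.*

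We assume these hypotheses for the rest of the section, and take $T\in[T_0,T_1]$.

### 5.1 Reference quantities

Set
$$a_e=z_e(T_0)-T_1\pi_e(T_0).$$
This is the $\nu_e$-integral of the function equal to $1-s$ for $s<T_0$ and to $1-T_1$ otherwise. In particular $1-T_1\le a_e\le A_e(T_1)$.

Define $\phi_e$ by the series (4.3), with $T_1$ in place of $T$ and $a_g$ in place of $A_g(T)$. It is the weight of the event that the head of $e$ is in solution at $T_0$, and that its cluster would stay finite up to $T_1$ if freezing were switched off. Put
$$w_e=a_e+T_1\phi_e,\qquad\rho_e=\pi_e(T_0)-\phi_e,\qquad m_e(T)=\mu_e(T)-\phi_e .$$

We have $\phi_e=\zeta_e\prod_iw_i$ and $0<\phi_e\le\mu_e(T_1)=\pi_e(T_1)$. Hence $\phi_e\le\pi_e(T)\le\phi_e+\rho_e$, and
$$A_e(T)=a_e+(T_1-T)\phi_e+\alpha_e(T),\qquad 0\le\alpha_e(T)\le\varepsilon\rho_e\le\varepsilon .$$
It follows by induction that the iterates defining $\phi$ stay below $\mu(T)$. So $m_e(T)\ge0$. We record that
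$$y_e=w_e+\alpha_e+Tm_e,\qquad w_e\le z_e\le w_e+\rho_e,\qquad \nu_e([T_0,T_1))\le\rho_e,\tag{5.1}$$
$$\max(\phi_e,\,1-t_*)\le w_e\le1,\qquad|\Delta_e|\le m_e+\rho_e.\tag{5.2}$$

Let $\phi_*,w_*,\rho_*$ be the values of $\phi,w,\rho$ when every $\nu_e$ is replaced by $\nu_*$ and every $\zeta_e$ by $1$. Then $\phi_*/\pi_*(T_0)$ is the extinction probability of a Galton–Watson process with binomial offspring of mean
$$bT_1z_*(T_0)^{b-1}\le1+b\varepsilon .$$
Consequently
$$\rho_*\to0\ \text{ uniformly as }\varepsilon\to0,\qquad bT_1w_*^{\,b-1}\le1+b\varepsilon.\tag{5.3}$$

### 5.2 Weights

A **weight** is specified by the following data:

- a finite connected set $B$;
- distinct edges $g_1,\dots,g_p\in\partial B$, with $p\ge0$;
- for every other $g\in\partial B$, a factor chosen among $1$, $w_g$, $\rho_g$ and $m_g(s_l)$, where $0\le l\le p$ and $s_0=T_0$.

The weight itself is the random measure
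$$W=\zeta_B\;\nu_{g_1}(ds_1)\cdots\nu_{g_p}(ds_p)\prod(\text{factors})\qquad\text{on }\{T_0\le s_1\le\dots\le s_p<T_1\}.$$
When integrating against $W$, we write $T=s_p$ and call it the **current time**. An edge with factor $1$ is **free**.

The **cost** $|W|$ is the product of $w_*$ for each factor $w$, and of $\rho_*$ for each factor $\rho$, each factor $m$ and each edge $g_l$.

**Lemma 5.2.** *For every weight, $\mathbb E\int W\le|W|$. If $i\ne j$ are free edges of $W$, then*
$$\mathbb E\int W\,T^2\Delta_i(T)\Delta_j(T)=0,$$
*and this integral converges absolutely.*

*Proof.* Expand each $\mu$ and each $\phi$ into its series. Every resulting term has the form (4.2) for a larger set $B$. Its integrand depends on the boundary times only up to the current time, since ties among the $s_l$ are negligible by Lemma 4.3(1).

By Lemma 4.3(2), we may therefore replace each $\mu_g(s_p)$ by $\pi_g(s_p)$, one at a time, without changing the expectation. The factor $m_g(s_p)$ becomes $\pi_g(s_p)-\phi_g\le\rho_g$. Integrating over $s_p$ then contributes at most $\rho_{g_p}$, by (5.1).

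Repeat with $s_{p-1},\dots,s_1$, and finally with the regular time $s_0=T_0$. Only factors $1$, $w$ and $\rho$ remain. Their series involve the boundary times only up to $T_0$. By (4.2) and $\mathcal H(T_0)$, the expectation of their product is $|W|$.

To justify these manipulations, carry them out first with every difference replaced by a sum. All terms are then nonnegative, and the result is finite because $\pi,\phi,w\le1$ and $\mathbb E\zeta_B=1$.

The second assertion follows in the same way, by replacing $\mu_i(T)$ with $\pi_i(T)$. ∎

### 5.3 An a priori bound

Let $\bar y_e=\max(y_e,z_e)$. The next lemma is deterministic. It says that $y$ can be much larger than $w$ only if many disjoint subtrees have a sizeable $m$. It relies on $\mu$ being the smallest solution of (4.4).

**Lemma 5.3.** *There are constants $c,K>0$ such that, for $\varepsilon$ small enough,*
$$\frac{\bar y_f(T)^2}{w_f}\le w_f+R_f(T),$$
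*where*
$$R_f(T)=K\big(\rho_f+m_f(T)\big)+\sum_{C,\Gamma}K^{|C|}\,\zeta^f_C\prod_{g\in\Gamma}m_g(T).$$
*The sum is over subtrees $C$ above $f$ and sets $\Gamma\subset\partial^fC$ with $|\Gamma|\ge c|C|$.*

*Proof.* We may assume $\mu_f(T)<\infty$. If $\bar y_f/w_f\le\max(e^2,(1-t_*)^{-1})$, the first term of $R_f$ suffices, by (5.1). Otherwise $\bar y_f=y_f$ and $\ell_f>2$, where $\ell_g=\log(y_g/w_g)\ge0$.

Iterate (4.4) starting from $\phi$. The iterates increase and stay below $\mu$, so they converge to $\mu$ by minimality. Let $\ell_g^{(n)}\uparrow\ell_g$ be the corresponding values of $\ell_g$. By (5.1),
$$e^{\ell_g^{(n+1)}}=1+\frac{\alpha_g}{w_g}+\frac{T\phi_g}{w_g}\Big(e^{\sum_i\ell_i^{(n)}}-1\Big).$$
Put $\varepsilon'=\varepsilon/(1-t_*)$ and $\Psi(x)=\log(1+t_*(e^x-1))$. By (5.2),
$$\ell_g^{(0)}\le\varepsilon',\qquad\ell_g^{(n+1)}\le\Psi\Big(\sum_i\ell_i^{(n)}\Big)+\varepsilon'.$$
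The function $x-\Psi(x)$ is increasing and vanishes at $0$. Let $2c_1=\frac12-\Psi(\frac12)>0$, and assume $\varepsilon'\le c_1$. Then
$$\ell_g^{(n+1)}\ge1\quad\Longrightarrow\quad\sum_i\ell_i^{(n)}\ge\ell_g^{(n+1)}+c_1.\tag{5.4}$$

Choose $n$ with $\ell_f^{(n)}\ge\ell_f-1$. For an edge $g$ at depth $l\le n$ above $f$, set $\tilde\ell_g=\ell_g^{(n-l)}$. Let $C$ consist of the heads of those edges $g$ for which $\tilde\ell\ge1$ along the whole path from $f$ to $g$. This set is finite, because $\tilde\ell<1$ at depth $n$. Summing (5.4) over $C$ gives
$$\sum_{g\in\partial^fC}\tilde\ell_g\ge\tilde\ell_f+c_1|C| .$$
The sum has at most $b|C|$ terms, each smaller than $1$. Hence the set $\Gamma=\{g\in\partial^fC:\ell_g\ge c_1/(2b)\}$ satisfies
$$|\Gamma|\ge\tilde\ell_f+c_1|C|/2 .$$
In particular $|\Gamma|\ge c_1|C|/2$ and $\ell_f\le b|C|+1$.

If $\ell_g\ge c_1/(2b)$ and $\varepsilon$ is small, then (5.1) and (5.2) give $y_g\le K_1m_g$ for a constant $K_1$. We use this in two ways. On the edges leading into $C$, it gives $y_g\le K_1\zeta_g\prod_iy_i$. On $\Gamma$ we use it as it stands. On the rest of $\partial^fC$ we have $y_g\le e$. Altogether,
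$$y_f\le K_2^{|C|}\,\zeta^f_C\prod_{g\in\Gamma}m_g .$$
Since $y_f^2/w_f=y_fe^{\ell_f}$ and $\ell_f\le b|C|+1$, the lemma follows. ∎

Suppose that $f$ is a free edge of $W$. Then $WR_f(T)$ is a nonnegative combination of weights with the same current time, in which the other free edges remain free. There are at most $(eb)^n$ subtrees of size $n$ above $f$. So the total cost of this combination is at most $\delta|W|$, where
$$\delta=2K\rho_*+\sum_{n\ge1}(eb\,2^bK)^n\rho_*^{\,cn}.\tag{5.5}$$
By (5.3), $\delta\to0$ as $\varepsilon\to0$.

### 5.4 Proof of Proposition 5.1

Put $Q_e(T)=\Delta_e(T)^2/\phi_e$. Let $\kappa\in[0,\infty]$ be the smallest constant such that
$$\mathbb E\int W\,Q_e(T)\le\kappa\,|W|$$
for every weight $W$ and every free edge $e$ of $W$. We show that $\kappa$ is finite, and then that it vanishes.

Two operations will be used repeatedly. Multiplying $W$ by $\zeta_e$ gives a weight of the same cost, in which all children of $e$ are free. Multiplying a weight by $\mathbf 1_{[T,T_1)}(s)\,\nu_i(ds)$, with $i$ free, gives a weight with current time $s$ and multiplies the cost by $\rho_*$.

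**Step 1: $\kappa<\infty$.** By (4.4) and Lemma 5.3,
$$\frac{\mu_e^2}{\phi_e}=\zeta_e\prod_i\frac{y_i^2}{w_i}\le\zeta_e\prod_i\big(w_i+R_i(T)\big).$$
Quietness gives $\pi_e(T_1)=\zeta_e\prod_iz_i(T_1)\le\zeta_e$. So (4.5), the Cauchy–Schwarz inequality and (5.2) give
$$\frac{\pi_e^2}{\phi_e}\le K_3\,\zeta_e\Big(1+\sum_i\int_{[T,T_1)}\nu_i(ds)\prod_{j\ne i}\big(w_j+R_j(s)\big)\Big).$$
Since $Q_e\le(\mu_e^2+\pi_e^2)/\phi_e$, Lemma 5.2 and (5.5) show that $\kappa$ is finite.

**Step 2: decomposition.** All messages below are finite $W$-a.e., by Lemma 5.2. Subtract (4.6) from (4.4). The part of the integral over $[T_1,t)$ vanishes, by quietness. Expand the differences of products telescopically, using $y_j-z_j=T\Delta_j$. This gives $\Delta_e=\Sigma+E_1+E_2$, where
$$\Sigma=\zeta_e\,T\sum_i\Delta_i\prod_{j\ne i}w_j ,$$
$$|E_1|\le\zeta_e\sum_i|\Delta_i|\Big(\prod_{j\ne i}\bar y_j-\prod_{j\ne i}w_j\Big),$$
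$$|E_2|\le\zeta_e\sum_{i\ne j}\int_{[T,T_1)}\nu_i(ds)\,|\Delta_j(s)|\prod_{k\ne i,j}\bar y_k(s).$$

**Step 3: the linear term.** Since $\phi_e=\zeta_e\prod_iw_i$,
$$\frac{\Sigma^2}{\phi_e}=\zeta_eT^2\sum_i\frac{\Delta_i^2}{w_i}\prod_{j\ne i}w_j+\zeta_eT^2\sum_{i\ne j}\Delta_i\Delta_j\prod_{k\ne i,j}w_k .$$
The second sum has zero expectation against $W$, by Lemma 5.2. In the first sum, $\Delta_i^2/w_i\le Q_i$ by (5.2). Using (5.3), we get
$$\mathbb E\int W\,\frac{\Sigma^2}{\phi_e}\le bT_1^2\,w_*^{\,b-1}\,\kappa|W|\le t_*(1+b\varepsilon)\,\kappa|W|.\tag{5.6}$$

**Step 4: the error terms.** Use Cauchy–Schwarz, Lemma 5.3, and the inequality $(x-1)^2\le x^2-1$ for $x\ge1$. They give
$$\frac{E_1^2}{\phi_e}\le b\,\zeta_e\sum_iQ_i(T)\Big(\prod_{j\ne i}\big(w_j+R_j(T)\big)-\prod_{j\ne i}w_j\Big),$$
$$\frac{E_2^2}{\phi_e}\le K_4\,\zeta_e\sum_{i\ne j}\int_{[T,T_1)}\nu_i(ds)\,Q_j(s)\prod_{k\ne i,j}\big(w_k+R_k(s)\big).$$
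After expansion, each term in the first bound contains a factor $R$, and each term in the second contains a factor $\nu_i$. Hence, for $\delta\le1$,
$$\mathbb E\int W\,\frac{E_1^2+E_2^2}{\phi_e}\le K_5\,(\delta+\rho_*)\,\kappa|W|.\tag{5.7}$$

**Step 5: conclusion.** By Minkowski's inequality, (5.6) and (5.7),
$$\sqrt\kappa\le\Big(\sqrt{t_*(1+b\varepsilon)}+2\sqrt{K_5(\delta+\rho_*)}\Big)\sqrt\kappa .$$
For small $\varepsilon$ the bracket is less than $1$. Since $\kappa$ is finite, $\kappa=0$.

Take $B$ to be a single vertex. The weight $W=\zeta_B$ gives $\Delta_e(T_0)=0$. The weight $W=\zeta_B\,\nu_i(ds)$ gives $\Delta_j(s)=0$ for $\nu_i$-a.e. $s\in[T_0,T_1)$. So the system is quiet after $T_0$. ∎

## 6 Limit

### 6.1 Solving the equations

**Proposition 6.1.** *Let $t$ be regular, and suppose that the system is quiet after some time smaller than $1/b$. Then, almost surely, $\zeta_e=1$ and $\nu_e$ is the law of $Y\wedge t$, where $Y\sim\nu_*$. In particular, $\mathcal H(t)$ holds.*

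*Proof.* The measures $\nu_i$ do not charge $[0,1/b)$, so the integral in (4.6) vanishes for every $T$. Taking $T=0$ gives $\zeta_e=1$. Therefore
$$\pi_e(T)=\prod_iz_i(T),\qquad T\in[0,t].\tag{6.1}$$
We may assume $t>1/b$. For $T\in[1/b,t]$, set
$$\theta_e=\frac{T\pi_e}{z_e},\qquad\text{so that}\qquad A_e=(1-\theta_e)z_e .$$
Since $1-t\le z_e\le1$ and $z_e\ge\pi_e$, the variable $\theta_e$ lies in the compact interval $[(1-t)^b/b,\;t]$.

*A subcriticality bound.* Let $T$ be regular. By (6.1), $\pi(T)$ solves (4.4), so $\mu_e(T)\le\pi_e(T)$. Lemma 4.3 with $H=1$ then forces equality.

Consider the percolation above $e$ that keeps each edge $g$ independently with probability $\theta_g$. Dividing (4.4) by (6.1) shows that $\mu_e/\pi_e$ is the probability that the cluster of the head of $e$ is finite. So this cluster is a.s. finite.

Mark each vertex independently with probability $q$. Let $\xi_e\ge q$ be the probability, given $\theta$, that the cluster contains a mark. By the inequality of arithmetic and geometric means,
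$$\xi_e\ge1-\prod_i(1-\theta_i\xi_i)\ge b\prod_i(\theta_i\xi_i)^{1/b}\prod_i(1-t\xi_i).$$
Take logarithms and expectations. The law of $\xi_e$ does not depend on $e$, so the terms $\mathbb E\log\xi$ cancel. As $q\to0$ we have $\xi_e\to0$, and we obtain
$$\mathbb E\log(b\theta)\le0.\tag{6.2}$$

*An entropy.* Define
$$u(T)=-\,\mathbb E\Big[\log(b\theta)+(b-1)\log\frac{b(1-\theta)}{b-1}\Big].$$
This is $b$ times the expected relative entropy of $\mathrm{Bernoulli}(1/b)$ with respect to $\mathrm{Bernoulli}(\theta)$. Thus $u\ge c\,\mathbb E(\theta-1/b)^2$ for some $c>0$. Also $u(1/b)=0$.

By (6.1) and invariance, $\mathbb E\log\pi=b\,\mathbb E\log z$. That is, $(b-1)\,\mathbb E\log z=\mathbb E\log\theta-\log T$. Hence
$$u(T)=-(b-1)\,\mathbb E\log A(T)-\log T+\text{const}.$$
So $u$ is absolutely continuous. Since $A'=-\pi$, for a.e. $T$ we have
$$T\,u'(T)=\mathbb E\,\frac{b\theta-1}{1-\theta}\le\frac b{b-1}\,\mathbb E\log(b\theta)+K\,\mathbb E(\theta-1/b)^2\le K'u(T).$$
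The first inequality is Taylor's formula at $\theta=1/b$. The second uses (6.2).

Gronwall's lemma gives $u\equiv0$, that is, $\theta_e=1/b$. Then $A_e'=-A_e/((b-1)T)$ with $A_e(1/b)=1-1/b$. Solving this equation gives $z_e=z_*$ and $\pi_e=\pi_*$. Finally, $\mathcal H(t)$ follows from (4.2) and $\mathbb E\zeta_B=1$. ∎

### 6.2 Proof of Theorems 2.3 and 2.5

Let $t_*<1$ be regular, and take $\varepsilon$ from Proposition 5.1. By Proposition 3.3, we can choose regular times
$$t_0<t_1<\dots<t_n=t_*,\qquad t_0<1/b,$$
with gaps at most $\varepsilon$. The statement $\mathcal H(t_0)$ holds.

Suppose that $\mathcal H(t_k)$ holds, and therefore $\mathcal H(t_l)$ for all $l\le k$. Take $t=t_{k+1}$. The system is quiet after $t$. Applying Proposition 5.1 on $[t_l,t_{l+1}]$ for $l=k,k-1,\dots,0$ shows that it is quiet after $t_0$. Proposition 6.1 then gives $\mathcal H(t_{k+1})$. By induction, the conclusion of Proposition 6.1 holds for $t=t_*$.

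We now identify $\mathbb Q$ for this value of $t$. Let $B$ be a ball around the root $o$. For every finite connected $D\supset B$, we have $\zeta_D=\zeta_{\{o\}}$. Under $\mathbb Q_D$, the boundary times are i.i.d. copies of $Y\wedge t$.

In Aldous' process, a closed filling of $D$ for the boundary times $Y_f\wedge t$ occurs whenever the clocks are those of the filling. This follows from the argument of Lemma 4.1. Under both laws frozen clusters are infinite, so the event $\{\hat B=D\}$ can be read from the closed filling of $D$.

Summing (4.1) over the values $D$ of $\hat B$ gives $\mathbb Q\le\zeta_{\{o\}}\mathsf A_d$ on events that depend on the marks $(U,\tau\wedge t)$ in $B$. Hence $\zeta_{\{o\}}\ge1$. Since its mean is $1$, we get $\zeta_{\{o\}}=1$. Therefore $\mathbb Q$ is a.s. the law of $(U,\tau\wedge t)$ under $\mathsf A_d$.

Letting $t_*\uparrow1$ shows that $\mathbb P=\mathsf A_d$ for every subsequential limit. Moreover, $\mathbb Q$ is deterministic, so the tail of $(U,\tau\wedge t)$ is trivial. Sequences satisfying Assumption 2.1 exist, for instance typical random regular graphs. This proves Theorem 2.5.

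It remains to upgrade to convergence in probability. Tail triviality makes the law of $(U,\tau\wedge t)$ ergodic, and hence extremal among invariant laws. Any limit in distribution of the empirical measures is a random invariant law whose mean is this extremal law. It is therefore a.s. equal to it. Letting $t\uparrow1$ proves Theorem 2.3. ∎

## 7 Conclusion

### 7.1 Typical clusters

*Proof of Corollary 2.4.* Let $t<1$ and $p=t\wedge\frac1b$. Under $\mathsf A_d$, the root is in solution at time $t$ with probability $z_*(t)^d$.

Let $C$ be a finite connected set containing the root. It is the cluster of the root, and in solution, with probability
$$t^{|C|-1}\big(z_*(t)-t\pi_*(t)\big)^{|\partial C|}=z_*(t)^d\;p^{|C|-1}(1-p)^{|\partial C|}.$$
Here we used $|\partial C|=(b-1)(|C|-1)+d$ and $tz_*(t)^{b-1}=p$. These are continuity events, so Theorem 2.3 gives the result for $t<1$.

For $t=1$, it suffices to show that few vertices freeze between a time $s$ close to $1$ and time $1$. Up to probability $o(1)$, such a vertex lies in a large component of the subgraph induced by the solution at time $s$. In the limit, this component is a Galton–Watson tree with mean offspring $b\pi_*(s)/z_*(s)=1/s$ beyond the root. Its survival probability tends to $0$ as $s\uparrow1$. ∎

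After gelation, the typical cluster is thus the critical tree found in [12] for particles with $d$ arms. The random pairing of arms in that model is not needed for this law to emerge.

### 7.2 Assumptions and open problems

Neither bound in Assumption 2.2 can simply be dropped. If $\lambda N\to0$, nothing freezes. If $\lambda$ stays bounded away from $0$, finite clusters freeze. Expansion cannot be dropped either. On a disjoint union of high-girth graphs, each of size $o(1/\lambda)$, the limit is Bernoulli percolation.

We have treated Ráth's rule only. We expect the same limit when clusters freeze at a size threshold $1\ll\alpha(N)\ll N$, as in [11, 12]. Sections 5 and 6 would apply unchanged, but the local modifications in Sections 3 and 4 would require control of the cluster sizes near the threshold.

The proof uses the tree structure of the limit throughout. It does not address frozen percolation on $\mathbb Z^d$ for $d\ge3$, whose existence is listed as open in [17].

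## A Index of notation

- $b=d-1$; $U_e$ are the clocks and $\tau_v$ the freezing times.
- $z_*,\pi_*,\nu_*,\mathsf A_d$ describe Aldous' process (Section 1.3).
- $\mathbb P$ is a subsequential limit, and $\mathbb Q$ its conditional law given the tail.
- $\mathbb P_B,\mathbb Q_B$ are these laws with all edges touching $B$ inert.
- $\zeta,\nu,\pi,A,z,\mu,y,\Delta$ are the messages (Section 4.2).
- $a,\phi,w,\rho,m,\alpha$ are the reference quantities on $[T_0,T_1]$ (Section 5.1).
- $W$ is a weight and $|W|$ its cost (Section 5.2).
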